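\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

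\begin{document}

\title[Centralizer rigidity on semisimple quotients]{Sharp Centralizer Rigidity near Weyl Chamber Flows on Semisimple Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth, $C^1$-small perturbation of a generic element of the Weyl chamber flow on a compact quotient $G/\Gamma$ of a semisimple Lie group of rank $k\ge2$. If $\Gamma$ is irreducible, we show that either the centralizer of $f$ is compact modulo the iterates of $f$, or $f$ is smoothly conjugate to a translation. The group $G$ need not be split and may have simple factors of rank one. This answers a question of Z.~W.~Wang. If $\Gamma$ is reducible, we determine the largest rank that the centralizer of a non-algebraic perturbation can have, and we show that a conjecture of Damjanovi\'c, Wilkinson, Wu and Xu fails.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
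\tableofcontents

\section{Introduction}

The $C^r$ centralizer of a smooth diffeomorphism $f$ of a closed manifold $X$ is the group
\[
\cZ^r(f)=\{z\in\Diff^r(X): zf=fz\},
\]
which we give the $C^0$ topology. Smale conjectured that generically it consists of the iterates of $f$, and this is known in the $C^1$ category \cite{BCW}. Algebraic systems have many more symmetries. The \emph{centralizer rigidity} problem asks how many of them can survive a perturbation that is no longer algebraic.

Throughout, $G$ is a connected semisimple Lie group with finite center, no compact factors and real rank $k\ge2$. We fix a cocompact lattice $\Gamma$ and put $X=G/\Gamma$. Let $A=\exp\fa$ be a maximal connected $\R$-split torus. The identity component of its centralizer is $L=M\times A$ with $M$ compact, and $L=A$ when $G$ is $\R$-split. The \emph{Weyl chamber flow} is the action of $A$ on $X$ by left translations. Its element $f_0(x)=\exp(v_0)x$ is \emph{generic} if $\alpha(v_0)\ne0$ for every restricted root $\alpha$. We fix such an $f_0$ and an integer
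\[
r>\max_\alpha|\alpha(v_0)|\big/\min_\alpha|\alpha(v_0)|.
\]
The size of the perturbations below may depend on $r$.

Z.~W.~Wang \cite{W} treated $\R$-split groups whose simple factors all have ranks $k_i\ge2$. She proved that a $C^1$-small, $C^2$-bounded perturbation $f$ of $f_0$ is smoothly conjugate to an element of the Weyl chamber flow once
\begin{equation}\label{wangbound}
\dim\cZ^\infty(f)>k-\min_ik_i+1.
\end{equation}
For simple $G$ this means $\dim\cZ^\infty(f)\ge2$, and she asked whether dimension two is enough for every irreducible lattice. It is, and less is needed.

\begin{thm}\label{irred}
Suppose that $\Gamma$ is irreducible, and let $f\in\Diff^\infty(X)$ be sufficiently $C^1$-close to $f_0$. Then $\cZ^r(f)$ is a Lie group, and
\begin{itemize}
\item either $\cZ^r(f)/\langle f\rangle$ is compact,
\item or $f$ is $C^\infty$-conjugate to the translation by an element of $L$.
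\end{itemize}
If $G$ is $\R$-split, then $\cZ^r(f)$ is virtually $\Z$ or $\R$ in the first case and virtually $\R^k$ in the second, and all three groups occur.
\end{thm}

For example, let $\Gamma$ be irreducible in $\mathrm{SL}_3(\R)^m$. Then \eqref{wangbound} asks for a centralizer of the full dimension $2m$, whereas Theorem~\ref{irred} needs only a discrete copy of $\Z^2$. The theorem applies equally to $\mathrm{SL}_2(\R)^m$ and $\mathrm{SL}_2(\mathbb C)^m$ with $m\ge2$.

In general, $X$ is finitely covered by a product of quotients by irreducible lattices. Let $\kappa$ be the least real rank of these irreducible factors. Thus $\kappa\ge\min_ik_i$, and $\kappa=k$ exactly when $\Gamma$ is irreducible. This is the number that governs rigidity.

\begin{thm}\label{general}
Suppose that $\kappa\ge2$, and let $f\in\Diff^\infty(X)$ be sufficiently $C^1$-close to $f_0$. Then $\cZ^r(f)$ is a Lie group. It has a finite-index subgroup which, modulo a compact normal subgroup, is $\R^p\times\Z^q$, and
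\begin{itemize}
\item either $p+q\le k-\kappa+1$,
\item or $(p,q)=(k,0)$ and $f$ is $C^\infty$-conjugate to the translation by an element of $L$.
\end{itemize}
The compact subgroup is trivial if $G$ is $\R$-split. The value $p=k-\kappa+1$ is attained by arbitrarily $C^\infty$-small perturbations that are not $C^1$-conjugate to any affine map.
\end{thm}

\subsection{Earlier work and remaining questions}

Centralizer rigidity for partially hyperbolic maps was introduced by Damjanovi\'c, Wilkinson and Xu \cite{DWX}. Together with Wu, they proposed the following, which we state as it is quoted in \cite{W,W26}. A \emph{rank-$1$ factor} of an action is a nontrivial smooth factor that is a compact extension of an action of $\Z$ or $\R$.

\begin{conj}[{\cite[Conjecture 2]{DWWX}}]\label{conj}
Let $f_0$ be an affine $K$-system such that $\cZ^\infty(f_0)$ has no rank-$1$ factor. If $f$ is smooth and sufficiently $C^1$-close to $f_0$, and $\cZ^\infty(f)$ has no rank-$1$ factor, then $f$ is smoothly conjugate to an affine map.
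\end{conj}

Our $f_0$ is a $K$-system. In the first case of Theorem~\ref{irred}, the group $\cZ^\infty(f)$ virtually acts through a compact extension of $\Z$ or $\R$, by Theorem~\ref{general}. So the conjecture holds at $f_0$ when $\Gamma$ is irreducible. Otherwise it is false.

\begin{thm}\label{counter}
Suppose that $\kappa\ge2$ and that $\Gamma$ is reducible. Then $\cZ^\infty(f_0)$ has no rank-$1$ factor. However, every $C^\infty$-neighborhood of $f_0$ contains an $f$ such that $\cZ^\infty(f)$ has no rank-$1$ factor and $f$ is not $C^1$-conjugate to any affine map.
\end{thm}

The example uses the time change that Vinhage \cite{Vin} invented for products of Anosov flows. We apply it to a product of two one-parameter subgroups of higher-rank Weyl chamber flows.

After \cite{W}, Wang \cite{W26} proved rigidity under \eqref{wangbound} for twisted Weyl chamber flows, with no $C^2$ bound. That paper and Wang--Wilkinson \cite{WW} also treat non-generic elements, assuming that the centralizers of $f$ and $f_0$ are virtually isomorphic. In all these works the simple factors are split and of higher rank. They rely on the geometric method of Damjanovi\'c--Katok \cite{DK} and Vinhage--Wang \cite{VW}, which needs an action of higher rank in \emph{each} simple factor. Other methods give local rigidity on irreducible quotients \cite{KS,ZW}, but they assume that a whole higher-rank action is close to an algebraic one. Here nothing is assumed about the symmetries of $f$, and they may have rank one in every simple factor.

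We leave two things open. First, we do not treat non-generic $f_0$. Second, when $f$ is not algebraic its center leaves are only known to be finitely differentiable, and we do not prove that $\cZ^r(f)=\cZ^\infty(f)$. This is why the classification is stated for the larger group $\cZ^r(f)$. The rigidity conclusions apply all the more when $\cZ^\infty(f)$ is large.

\subsection{Outline of the proof}

In Section~\ref{prelim} we assemble the stable and unstable holonomies of $f$ into a group action on a bundle $\cE$ over $G$, in the spirit of the path groups of Spatzier--Vinhage \cite{SV}. In Section~\ref{lie} we adapt an argument of Gleason--Palais \cite{GP} to show that the symmetries of a holonomy orbit form a Lie group.

In Section~\ref{structure} we attach a translation vector in $\fa$ to each element of the centralizer. As in \cite{W}, the starting point is that the centralizer commutes with the holonomies. In Section~\ref{dich} we show that the center exponents of an element are small compared with its translation vector, however long that vector is. Consequently, a large centralizer forces the holonomies to satisfy the nilpotent relations of $G$ associated with a plane in $\fa$.

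Section~\ref{integrate} is the heart of the proof. We deduce from these relations that the holonomies generate an action of the universal cover of $G$. On a simple factor where the plane has rank two, we use a central extension argument, as in the geometric method. On the other factors the relations say nothing beyond what holds for every perturbation. There we show that the symmetry group of a holonomy orbit is not discrete, and irreducibility then forces it to contain the factor.

Section~\ref{conjugacy} constructs the conjugacy, and Appendix~\ref{smooth} proves that it is smooth. The examples are in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

From now on $\kappa\ge2$. The letter $\eps$ denotes positive quantities that tend to $0$ with $d_{C^1}(f,f_0)$. Positive constants $c,C,\theta$ depend only on $X$ and $f_0$. Constants $C_f$ may also depend on $f$ and on other fixed data, but never on a number of iterates. All of these may change from line to line.

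\subsection{Semisimple groups and lattices}

Passing to a finite cover of $G$ does not change $X$, so we assume that $G=\prod_iG_i$ is the direct product of its simple factors. A subscript $i$, or a set of indices $I$, denotes the part of a group that lies in those factors. The factors are grouped into \emph{blocks} $G^{(j)}$ such that $\Gamma^{(j)}=\Gamma\cap G^{(j)}$ is an irreducible lattice in $G^{(j)}$. It projects densely, with finite kernel, to every nontrivial proper subproduct of its block. Each block has rank at least $\kappa$.

For a root $\alpha$, let $U_\alpha=\exp(\fg_\alpha+\fg_{2\alpha})$. Let $U^\pm$ be generated by the $U_\alpha$ with $\pm\alpha(v_0)>0$. These two groups lift to the universal cover $\tilde G$ and generate it. The Lie algebra $\fl$ of $L$ is spanned by the spaces $[\fg_\alpha,\fg_{-\alpha}]$. Let $\log:L\to\fa$ be the homomorphism with kernel $M$ that inverts $\exp$ on $A$. We use a right-invariant metric on $G$ that is $\Ad(M)$-invariant and makes the root decomposition orthogonal. Let $\tilde\Gamma=\pi_1(X)$ be the preimage of $\Gamma$ in $\tilde G$.

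\begin{lem}\label{lattice}
We have $H^1(X,\R)=0$, and $\mathrm{Out}(\tilde\Gamma)$ is finite.
\end{lem}

\begin{proof}
Since $\kappa\ge2$, the abelianization of $\Gamma$ and the group $\mathrm{Out}(\Ad\Gamma)$ are finite \cite{Mar,Mos}. Let $\omega$ be a closed $1$-form on $X$. For a loop $\sigma$ in $G$, the integral of $\omega$ over the loop $\sigma x$ does not depend on $x\in X$. Averaging over $x$ replaces $\omega$ by the right-invariant form $\xi\mapsto\int_X\omega(\xi)$, which vanishes on $[\fg,\fg]=\fg$. So the periods of $\omega$ factor through $\Gamma$, and hence vanish.

It follows that $\tilde\Gamma$ has finite abelianization. Its center is the finitely generated kernel of $\tilde\Gamma\to\Ad\Gamma$. An automorphism that is trivial on $\Ad\Gamma$ is given by a homomorphism from $\tilde\Gamma$ to this center, and there are only finitely many of those.
\end{proof}

\subsection{Partial hyperbolicity and normal forms}

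The stable, center and unstable leaves of $f_0$ are the orbits of $U^-$, $L$ and $U^+$, and $f_0$ is isometric along the center. The standard theory gives the following.

\begin{thm}[\cite{HPS,PSW,PSW2}]\label{ph}
If $f\in\Diff^\infty(X)$ is $C^1$-close to $f_0$, then it is partially hyperbolic and dynamically coherent, and $\|Df^{\pm1}|_{E^c}\|\le e^\eps$. Moreover:
\begin{enumerate}
\item The local leaves of $\W^s$ and $\W^u$ are uniformly $C^\infty$, are $\eps$-close to those of $f_0$, and depend $\theta$-H\"older continuously on the base point.
\item The leaves of $\W^c,\W^{cs},\W^{cu}$, and the local stable and unstable holonomies between center leaves, are uniformly $C^{r+1}$. If $\sup_{n\in\Z}\|Df^n|_{E^c}\|<\infty$, they are uniformly $C^m$ for every $m$.
\item There is a bi-$\theta$-H\"older homeomorphism $\phi$ of $X$, $\eps$-close to the identity, that maps the orbits of $L,LU^-,LU^+$ to the leaves of $\W^c,\W^{cs},\W^{cu}$. It satisfies $\phi^{-1}f\phi(x)=b(x)x$, where $b:X\to L$ is continuous and $\eps$-close to $\exp v_0$.
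\end{enumerate}
\end{thm}

We lift $f$, $\phi$ and the foliations to $G$ without changing notation. The lifted maps are chosen close to the translation by $\exp v_0$ and to the identity, so they commute with the right action of $\Gamma$. The center leaves in $G$ are the sets $\phi(Lg)$.

The bundle $E^s$ has a continuous invariant splitting, indexed by the negative values $\alpha(v_0)$. Give a linear coordinate on the corresponding summand the weight $|\alpha(v_0)|$.

\begin{thm}[\cite{GK}, {\cite[Theorem 4.6]{Kal}}]\label{normal}
There are $C^\infty$ diffeomorphisms $H_x:\W^s(x)\to E^s(x)$, depending continuously on $x$ in the $C^\infty$ topology on compact sets, with the following property. The maps $H_yH_x^{-1}$ for $y\in\W^s(x)$, and $H_{zx}zH_x^{-1}$ for $z\in\cZ^r(f)$, are polynomial, and composition with them does not raise the weighted degree of a polynomial. The same holds for $\W^u$.
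\end{thm}

\subsection{Homogeneous sets and transformation groups}

\begin{thm}[\cite{RSS}, {\cite[Theorem B]{Wil}}]\label{homog}
Let $N$ be a locally compact subset of a $C^m$ manifold. Suppose that the germs of $N$ at any two of its points are related by a local $C^m$ diffeomorphism of the ambient manifold. Then $N$ is a $C^m$ submanifold.
\end{thm}

\begin{thm}[see \cite{MZ}]\label{hilbert}
A locally compact group is a Lie group if it is locally Euclidean, if it has no small subgroups, or if it acts continuously and freely on a manifold by $C^2$ diffeomorphisms. A continuous action of a Lie group by $C^m$ diffeomorphisms is a $C^m$ action.
\end{thm}

\subsection{Holonomies as a group action}

Define
\[
\cE=\{(x,g)\in G\times G: x\in\phi(Lg)\}.
\]
For $e=(\phi(lg),g)$ write
\[
\pr(e)=\phi(lg),\qquad \pi(e)=g,\qquad \ell(e)=l,\qquad t(e)=\log l .
\]
The map $(\ell,\pi)$ is a homeomorphism onto $L\times G$. Through $\pr$, each \emph{fiber} of $\pi$ is a center leaf, with its smooth structure and its distance $d_c$. At small scales $d_c$ is comparable to the ambient distance. A map that preserves every fiber is called \emph{vertical}, and $D^c$ denotes the derivative along fibers. Put $\cE_0=\{\ell=1\}$ and $e_0=(\phi(1),1)$.

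The groups $\Gamma$, $\langle f\rangle$ and $L$ have commuting actions on $\cE$:
\[
(x,g)\gamma=(x\gamma,g\gamma),\qquad f(x,g)=(fx,g),\qquad l(x,g)=(x,lg).
\]
Both $\Gamma$ and $L$ map fibers isometrically to fibers. The sets $\{|t|\le R\}$ are compact modulo $\Gamma$, and
\begin{equation}\label{drift}
\ell(le)=\ell(e)l^{-1},\qquad |t(fe)-t(e)-v_0|\le\eps .
\end{equation}

A \emph{word} is a finite sequence of letters, each taken from $L$, $U^+$ or $U^-$. The words form a countable disjoint union of manifolds, and a set of words is \emph{bounded} if it is relatively compact there. The product in $G$ of a word $p$ is denoted by $\bar p$.

\begin{lem}\label{action}
For $e=(x,g)\in\cE$ and $u\in U^-$, the leaf $\W^s(x)$ meets $\phi(Lug)$ in exactly one point $y$. The formula $ue=(y,ug)$ defines a continuous action of $U^-$. It commutes with $f$ and $\Gamma$, and combines with the action of $L$ into an action of $LU^-$. The same holds for $U^+$ and $\W^u$.

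For words $p$ in a fixed bounded set, and points $e$ with $|t(e)|$ bounded by a fixed number:
\begin{enumerate}
\item in the coordinates $(\ell,\pi)$, the point $pe$ is $\eps$-close to the one given by the model action $u(l,g)=(l,ug)$, $l'(l,g)=(ll'^{-1},l'g)$;
\item $p$ is uniformly $C^{r+1}$ along fibers;
\item $(p,e)\mapsto pe$ is H\"older, with an exponent depending only on $X$, $f_0$ and the number of letters.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the global holonomy property of \cite{W}; we include a proof. Define $u_e:\W^s(x)\to U^-$ by $\phi^{-1}(y)\in Lu_e(y)g$. Suppose first that $e\in\cE_0$. On a stable disc of small fixed radius, $u_e$ is injective by transversality, and it is $\eps$-close to the corresponding map for $f_0$. So its image contains a fixed neighborhood of $1$. For general $e$, put $b_n=\ell(f^ne)$ and $e'=b_nf^ne\in\cE_0$. Then $u_{e'}(f^ny)=b_nu_e(y)b_n^{-1}$. Since $f^n$ contracts stable leaves and conjugation by $b_n$ contracts $U^-$, the map $u_e$ is bijective.

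The algebraic assertions follow from the uniqueness of $y$. They give
\begin{equation}\label{renorm}
b_nf^n(ue)=(b_nub_n^{-1})(b_nf^ne).
\end{equation}
Using this with bounded $n$, we may assume in (1)--(3) that $p$ is one small letter $u$ and that $e$ is near $\cE_0$. Then (1) and (2) follow from Theorem~\ref{ph}. For (3), let $(u',e')$ be $\delta$-close to $(u,e)$, and put $y'=\pr(u'e')$. By the H\"older continuity of $\W^s$ and of $\phi$, the local stable leaf and the local center leaf of $y'$ both pass within $C_f\delta^\theta$ of $y$. By transversality, so does $y'$.
\end{proof}

Let $\cP$ be the group of homeomorphisms of $\cE$ given by words. Let $\cP_I$ be the subgroup given by words with letters in $G_I$.

\subsection{Accessibility and long paths}

By a \emph{degree argument} we mean the following fact: if a continuous map on a ball is uniformly close to a diffeomorphism, then its image contains the diffeomorphic image of a slightly smaller ball.

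\begin{lem}\label{access}
The group $\cP$ is transitive, and every compact subset of $\cE$ lies in $\cB e_0$ for a bounded set of words $\cB$. There is also a bounded set $\cB_0$, independent of $f$, such that $\cE_0\subset\cB_0e\Gamma$ for every $e\in\cE_0$.
\end{lem}

\begin{proof}
The model action is smooth and transitive. So any two points are joined by a word at which the evaluation map is a submersion. Fix a compact set $\Omega\subset L\times G$ whose interior meets every $\Gamma$-orbit in $\cE_0$. By compactness, Lemma~\ref{action}(1) and a degree argument, there is a bounded $\cB_0$ with $\Omega\subset\cB_0e$ for all $e\in\Omega$. Every point can be moved into the interior of $\Omega$ by $L\times\Gamma$. Thus every point $e$ has a neighborhood of the form $\cB e$, and $\cE$ is connected.
\end{proof}

Far from $\cE_0$, a bounded word describes an $su$-path with very long legs. Its holonomy can still be controlled.

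\begin{lem}\label{long}
Let $p$ lie in a fixed bounded set of words, and let $t_p$ be the sum of $-\log l$ over its letters $l\in L$. For every $e\in\cE$,
\[
|t(pe)-t(e)-t_p|\le\eps(1+|t(e)|),\qquad \|(D^c_ep)^{\pm1}\|\le C_fe^{\eps|t(e)|}.
\]
\end{lem}

\begin{proof}
It suffices to treat one letter, say $u\in U^-$. By \eqref{drift}, there is $n\le C(1+|t(e)|)$ for which $b_nub_n^{-1}$ is bounded. This letter changes $t(b_nf^ne)=0$ by at most $\eps$, and its derivative there is bounded by $C_f$. The map $f^n$ adds $nv_0$ to $t$ up to an error $\eps n$, and $\|D^cf^{\pm n}\|\le e^{\eps n}$. Now use \eqref{renorm}.
\end{proof}

\section{The symmetries of a holonomy orbit form a Lie group}\label{lie}

Fix a set $I$ of simple factors and let $Y=\cP_Ie_0$. Give $Y$ the quotient topology from the space of words with letters in $G_I$. The inclusion $Y\to\cE$ is continuous, and so is the action of words on $Y$. Let $\Aut(Y)$ be the group of bijections of $Y$ that commute with $\cP_I$. They are automatically homeomorphisms, and they act freely. For $\psi\in\Aut(Y)$ put $\bar\psi=\pi(\psi e_0)^{-1}\in G_I$. Then $\pi(\psi y)=\pi(y)\bar\psi^{-1}$, so $\psi\mapsto\bar\psi$ is a homomorphism.

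\begin{prop}\label{autlie}\leavevmode
\begin{enumerate}
\item $Y$ is locally compact and second countable. A subset is relatively compact if and only if it lies in $\cB e_0$ for a bounded set $\cB$ of words in $G_I$.
\item $Y$ meets each fiber in an injectively immersed $C^{r+1}$ submanifold. Elements of $\Aut(Y)$ restrict to $C^{r+1}$ diffeomorphisms between these submanifolds.
\item $\Aut(Y)$ is a Lie group in the compact-open topology, and $\psi\mapsto\psi e_0$ is a homeomorphism onto a closed subset of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use \v Cech cohomology with $\Z/2$ coefficients. Call a set \emph{bounded} if it lies in some $\cB e_0$. On a bounded set the topologies of $Y$ and $\cE$ agree. Let $d\le\dim\cE$ be the largest integer such that some bounded compact pair $(S,S_0)$ carries a nonzero class $\xi\in H^d(S,S_0)$. By continuity of \v Cech cohomology and Zorn's lemma, we may assume that $\xi$ vanishes on $(S_1,S_0)$ for every closed $S_1$ with $S_0\subset S_1\subsetneq S$. We claim that the nonempty set $S\setminus S_0$ is open in $Y$.

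Let $y=we_0\in S\setminus S_0$, and let $w_s$, $0\le s\le1$, be a path of words in a small neighborhood of $w=w_0$. The maps $g_s=ww_s^{-1}$ are uniformly close to the identity on $S$, so $y\notin\bigcup_sg_sS_0$. We will show that $y\in g_1S$. This says that $w_1e_0\in S$, which proves the claim.

Suppose not. Choose an open set $O\ni y$ that misses $g_1S$ and $\bigcup_sg_sS_0$, and put $S'=\bigcup_sg_sS$. The maps $g_s:(S,S_0)\to(S',S'\setminus O)$ form a homotopy, and $g_1^*=0$. Hence the composition
\[
g_0^*:\ H^d(S',S'\setminus O)\to H^d(S,S\setminus O)\to H^d(S,S_0)
\]
vanishes. By excision, the cokernel of the first map embeds in $H^{d+1}(S',S\cup(S'\setminus O))$, which is zero because $S'$ is bounded. The image of the second map contains $\xi$, because $\xi$ vanishes on $(S\setminus O,S_0)$. This is a contradiction.

Translating $S$ by words, we see that every point of $Y$ has a bounded compact neighborhood. This gives (1).

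(2) Two points of $Y$ in one fiber are related by a vertical element $p\in\cP_I$. This element is both a homeomorphism of $Y$ and a $C^{r+1}$ diffeomorphism of the fiber. So Theorem~\ref{homog} applies to relatively compact open pieces of the intersection of $Y$ with the fiber. It also applies to the graph of $\psi$ over this intersection, which is homogeneous under the maps $p\times p$. The two projections of the graph are homeomorphisms of constant rank, hence diffeomorphisms.

(3) Suppose that $\psi_ne_0\to y$. Then $\psi_n(we_0)=w\psi_ne_0\to wy$, uniformly on compact sets by (1). Write $\psi_ne_0=w_ne_0$ with $w_n$ bounded. Then $\psi_n^{-1}e_0=w_n^{-1}e_0$ subconverges as well, so the limit of $\psi_n$ is invertible. This proves the last assertion, and shows that $\Aut(Y)$ is a locally compact group. The kernel of $\psi\mapsto\bar\psi$ is a Lie group by (2) and Theorem~\ref{hilbert}. So $\Aut(Y)$ has no small subgroups.
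\end{proof}

If $I$ contains all the factors, then $Y=\cE$ with its usual topology, by Lemma~\ref{access}. Let $\cC\subset\Aut(\cE)$ be the closed subgroup of vertical elements that commute with $f$ and $\Gamma$. Since $\cE/L=G$, its elements are the maps $(x,g)\mapsto(zx,g)$, where $z$ is a homeomorphism of $G$ that commutes with $f$ and $\Gamma$, fixes every center leaf, and preserves $\W^s$ and $\W^u$. In particular $\cC$ acts on $X$. Each $z\in\cC$ is uniformly $C^{r+1}$ along center leaves, because $z=pzp^{-1}$ for $p\in\cB_0$. Let $Z\subset\cC$ be the subgroup of $C^r$ diffeomorphisms.

\section{The centralizer is virtually compact-by-abelian}\label{structure}

\subsection{Reduction to the center-fixing part}

The next lemma corresponds to Sections 3 and 4 of \cite{W}.

\begin{lem}\label{finiteindex}
The group $Z$ is closed in $\cC$. The natural map $Z\to\cZ^r(f)$ has finite kernel, and its image is open and of finite index.
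\end{lem}

\begin{proof}
In the coordinates of Theorem~\ref{normal}, a limit of elements of $Z$ is polynomial of bounded degree. So it is uniformly $C^\infty$ along $\W^s$ and $\W^u$, and uniformly $C^{r+1}$ along $\W^c$. By two applications of Journ\'e's lemma \cite{Jou} it is $C^r$, and so is its inverse.

By Lemma~\ref{lattice}, a finite-index subgroup of $\cZ^r(f)$ has lifts to $G$ that commute with $\Gamma$. These are unique up to the finite center of $\Gamma$. On the group of such lifts, $z\mapsto[z,f]$ is a homomorphism to that center. Let $z$ lie in its kernel. Being Lipschitz, $z$ preserves $\W^s$ and $\W^u$.

The map $z$ is at bounded distance from the identity, so $d(f^nzx,f^nx)$ is bounded for $n\in\Z$. Write $\phi^{-1}(zx)=y\,\phi^{-1}(x)$. Then $k_n=b_n'yb_n^{-1}$ is bounded, where $b_n,b_n'\in L$ have logarithms within $\eps|n|$ of $nv_0$. Let both sides of $y^{-1}b_n'^{-1}=b_n^{-1}k_n^{-1}$ act on $\bigwedge^m\fg$, where $m=\dim U^-$. Normalize them and let $n\to+\infty$. Comparing the images of the limits, we see that $y$ preserves the line $\bigwedge^m\mathrm{Lie}(U^-)$. So $y$ normalizes $U^-$, and similarly $U^+$. Hence $y$ lies in the centralizer $Z_G(A)$.

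By continuity, the class of $y$ in the finite group $Z_G(A)/L$ does not depend on $x$. It defines a homomorphism whose kernel is $Z$. Finally, a lift close to the identity lies in all the kernels above, so the image of $Z$ is open.
\end{proof}

\subsection{Translation vectors}

For $z\in\cC$ and $x=\pr(e)$, put $\Delta(z,x)=t(ze)-t(e)$. This is a continuous $\fa$-valued cocycle over the action of $\cC$ on $X$. The function $\|z\|=\max_x|\Delta(z,x)|$ is symmetric and subadditive, and it is proper by Proposition~\ref{autlie}(3).

\begin{lem}\label{uniform}
For $z\in\cC$ and $x,y\in X$,
\[
|\Delta(z,x)-\Delta(z,y)|\le\eps(1+\|z\|),\qquad \|D^c_yz\|\le C_fe^{\eps\|z\|}\|D^c_xz\|,
\]
where $C_f$ does not depend on $z$.
\end{lem}

\begin{proof}
Choose $e,e'\in\cE_0$ over $x,y$ with $e'=pe$ and $p\in\cB_0$. Lemma~\ref{long} at $e$ gives $|t_p|\le\eps$. Now apply the same lemma at $ze$, and use $zp=pz$.
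\end{proof}

Proposition 5.1 of \cite{W} is a version of the first estimate with an error exponential in $\|z\|$. The linear error is what lets us handle discrete centralizers.

\begin{prop}\label{tau}
There is a proper continuous homomorphism $\tau:\cC\to\fa$ such that
\begin{equation}\label{taueq}
|\Delta(z,x)-\tau(z)|\le\eps(1+|\tau(z)|)\qquad\text{for all }z,x .
\end{equation}
If $G$ is $\R$-split, then $\tau$ is injective.
\end{prop}

\begin{proof}
Let $B_R=\{\|z\|\le R\}$ for $R\ge1$, and fix $x$. Suppose that $z,z'\in B_{2R}$ and $|\Delta(z,x)-\Delta(z',x)|\le R/4$. Then $|\Delta(z'z^{-1},zx)|\le R/4$, so $z'z^{-1}\in B_R$ by Lemma~\ref{uniform}. Thus $B_{2R}$ is covered by $C$ right translates of $B_R$, and the right Haar measure of $B_R$ grows polynomially. Since $B_RB_S\subset B_{R+S}$, some of these balls form a F\o lner sequence. So $\cC$ is amenable, and it preserves a probability measure $\mu$ on $X$.

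Put $\tau(z)=\int\Delta(z,x)\,d\mu(x)$. This is a homomorphism. Lemma~\ref{uniform} gives \eqref{taueq}, and hence properness. In the split case the kernel is a compact Lie group acting freely on a fiber, which is homeomorphic to $\R^k$. Such a group has no element of prime order, so it is trivial.
\end{proof}

Thus $\tau(Z)\cong\R^p\times\Z^q$ is a closed subgroup of $\fa$. We denote its linear span by $\fv$. Then $\dim\fv=p+q$, and $\tau(Z)$ is cocompact in $\fv$. Also $|\tau(f)-v_0|\le\eps$.

\section{The dichotomy}\label{dich}

For $v\in\fa$, let $N_v$ be the nilpotent group generated by the $U_\alpha$ with $\alpha(v)<0$.

\begin{defi}
A plane $P\subset\fa$ is \emph{admissible} if it contains $v_0$ and projects injectively to every block. The \emph{stable relations of $P$} hold if, for every $v\in P$, each word in the root groups of $N_v$ whose product is $1$ acts trivially on $\cE$.
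\end{defi}

These words are the analogues of the stable cycles of \cite{DK}. Rigidity follows from three propositions, in each of which $f$ is sufficiently $C^1$-close to $f_0$.

\begin{prop}\label{relations}
If $\dim\fv>k-\kappa+1$, then the stable relations of some admissible plane hold.
\end{prop}

\begin{prop}\label{Gaction}
If the stable relations of an admissible plane hold, then the actions of $U^+$ and $U^-$ on $\cE$ extend to a continuous action $\lambda$ of $\tilde G$.
\end{prop}

\begin{prop}\label{conjprop}
If such an action $\lambda$ exists, then there is a homeomorphism $h$ of $X$ such that, for every $z\in\cC$, the map $h^{-1}zh$ is the translation by some $z_*\in L$ with $\log z_*=\tau(z)$. If moreover $\dim\fv>k-\kappa+1$, then $h$ is a $C^\infty$ diffeomorphism.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{irred} and~\ref{general}]
Lemma~\ref{finiteindex} and Proposition~\ref{tau} give the structure of $\cZ^r(f)$. If $p+q>k-\kappa+1$, the three propositions conjugate $f$ smoothly to a translation by an element of $L$. This translation commutes with $A$, so $p=k$. If $\Gamma$ is irreducible, the only other possibility is $p+q=1$, and then $\langle f\rangle$ is cocompact because $\tau(f)\ne0$. The examples are given in Section~\ref{examples}.
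\end{proof}

The rest of this section proves Proposition~\ref{relations}.

\subsection{Center exponents are small}

By Lemma~\ref{uniform}, a large center exponent would be visible at every point, and so would create entropy along the center. We rule this out by a covering argument.

Choose a basis $\xi_1,\dots,\xi_d$ of $\fl$ with $\xi_i\in[\fg_{\alpha_i},\fg_{-\alpha_i}]$. For small $s$, write $\exp(s\xi_i)$ as the product of a word $w_i(s)$ in $U_{\pm\alpha_i}$ that depends smoothly on $s$. The words $p_i(s)=\exp(-s\xi_i)w_i(s)$ are vertical, and in the model they act by $l\mapsto l\exp(s\xi_i)$. For $s$ in a small fixed cube $Q\subset\R^d$, put $p(s)=p_1(s_1)\cdots p_d(s_d)$. By a degree argument, $p(Q)e_0$ has interior in its fiber.

\begin{lem}\label{holder}
If $|t(e)|\le R$, then $d_c(p(s)e,p(s')e)\le C_fe^{\eps R}|s-s'|^\theta$ whenever the right side is at most $1$.
\end{lem}

\begin{proof}
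Consider one factor $p_i$. By \eqref{drift} there is $m\in\Z$ with $|m|\le C(1+R)$ and $|\alpha_i(t(f^me))|\le C$. Let $a=\exp t(f^me)$. Then $t(af^me)=0$ and
\[
af^mp_i(s)e=(ap_i(s)a^{-1})(af^me).
\]
Conjugation by $a$ is bounded on $U_{\pm\alpha_i}$ and trivial on $L$. So the conjugated words are bounded and Lipschitz in $s$. Lemma~\ref{action}(3) and the bound $\|D^cf^{-m}\|\le e^{\eps|m|}$ now give the estimate for $p_i$. For $p$, change one coordinate at a time, and bound the derivatives of the outer factors by Lemma~\ref{long}.
\end{proof}

\begin{prop}\label{smallexp}
If $z\in\cC$ and $\tau(z)\ne0$, then
\[
\chi:=\lim_{n\to\infty}\frac1n\log\max_x\|D^c_xz^n\|\le\eps|\tau(z)|.
\]
\end{prop}

\begin{proof}
Assume that $\chi>0$, and let $C_f$ depend on $z$. By \eqref{taueq}, $\|z^n\|\le2n|\tau(z)|+1$. By submultiplicativity, $\max_x\|D^c_xz^n\|\ge e^{\chi n}$. So Lemmas~\ref{uniform} and~\ref{holder} give a number $\delta=\eps|\tau(z)|>0$ with two properties. First,
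\begin{equation}\label{twosided}
C_f^{-1}e^{(\chi-\delta)n}\le\|D^c_xz^n\|\le C_fe^{(\chi+\delta)n}\qquad\text{for all }x\text{ and all }n\ge0 .
\end{equation}
Second, by subdividing $Q$ we can cover $p(Q)e_0$ by $C_fe^{4d\delta n/\theta}$ compact sets $B$ such that $z^jB$ has diameter at most $e^{-3\delta n}$ for $0\le j\le n$.

Fix such a set $B$ and a point $x\in B$. Work in uniformly $C^2$ center charts around the points $z^jx$, and put $A_j=D^c_{z^jx}z$. For $y,y'\in B$,
\[
z^ny-z^ny'=(A_{n-1}+E_{n-1})\cdots(A_0+E_0)(y-y'),\qquad\|E_j\|\le C_fe^{-3\delta n}.
\]
Expand the product, and apply \eqref{twosided} to each run of consecutive factors $A_j$. We find that the product differs from $D^c_xz^n$ by at most
\[
C_fe^{(\chi+\delta)n}\big((1+C_fe^{-3\delta n})^n-1\big)=o(e^{(\chi-\delta)n}).
\]
Hence each line parallel to a most expanded direction of $D^c_xz^n$ meets $B$ in a set of diameter at most $C_fe^{-(\chi-\delta)n}$. By Fubini's theorem, the center volume of $B$ obeys the same bound. Since $p(Q)e_0$ has positive volume, $\chi\le(1+4d/\theta)\delta$.
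\end{proof}

\subsection{Proof of Proposition~\ref{relations}}

\begin{lem}\label{closing}
Fix $\eta>0$, and let $f$ be close enough to $f_0$. Let $z\in\cC$ have $v=\tau(z)\ne0$. If $p$ is a word in the groups $U_\alpha$ with $\alpha(v)\le-\eta|v|$, and $\bar p=1$, then $p$ acts trivially.
\end{lem}

\begin{proof}
Fix $e$ and put $a_n=\exp t(z^ne)$. By \eqref{taueq}, the letters of $a_npa_n^{-1}$ have size $O(e^{-\eta n|v|/2})$. Also $t(a_nz^ne)=0$. Apply Lemma~\ref{action}(3) to each letter separately, so that the exponent does not depend on the length of $p$. This gives
\[
d_c(z^npe,z^ne)=d_c\big((a_npa_n^{-1})a_nz^ne,\ a_nz^ne\big)=O(e^{-\theta\eta n|v|/2}).
\]
By Proposition~\ref{smallexp}, $z^{-n}$ expands $d_c$ by $O(e^{\eps n|v|})$. So $pe=e$ if $\eps<\theta\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{relations}]
Suppose that it fails along a sequence $f_n\to f_0$. We may assume that the corresponding spaces $\fv_n$ converge to a space $\mathfrak w$. It contains $v_0$ and has codimension at most $\kappa-2$, so its projection to each block has dimension at least $2$. Hence a generic plane $P\subset\mathfrak w$ through $v_0$ is admissible.

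Each nonzero $v\in P$ is a limit, in direction, of translation vectors for the maps $f_n$. By Lemma~\ref{closing}, the relations of $N_v$ hold for all large $n$. There are only finitely many groups $N_v$, so we have a contradiction.
\end{proof}

\section{The holonomies generate an action of the universal cover}\label{integrate}

In this section we prove Proposition~\ref{Gaction}. Let the plane $P$ be spanned by $v_0$ and $v_1$. The \emph{slope} of a root $\alpha$ is $\alpha(v_1)/\alpha(v_0)$. Two roots of different slopes are linearly independent on $P$, so their root groups lie in a common $N_v$ with $v\in P$. By the stable relations, each such $N_v$ acts on $\cE$.

Call a simple factor \emph{pure} if all its roots have the same slope, and \emph{mixed} otherwise. Divide the factors into \emph{classes}: each mixed factor is a class by itself, and the pure factors of a given slope form one class. We will show that the groups $\cP_I$ of different classes commute, and that for each class the actions of $U_I^\pm$ extend to $\tilde G_I$. This proves the proposition.

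\subsection{Different classes commute}

Let $G_i$ be mixed, let $\sigma$ be any slope, and put $v=v_1-\sigma v_0$. The spaces $\fg_\beta\subset\fg_i$ with $\beta(v)\ne0$ and their brackets span a nonzero ideal, so they span $\fg_i$. Therefore each root group of slope $\sigma$ in $G_i$ is generated by elements
\begin{equation}\label{special}
u\in\exp[\fg_\beta,\fg_{\beta'}],\qquad\text{where $\beta+\beta'$ is a root and }\beta(v)=-\beta'(v)\ne0 .
\end{equation}
The roots $\beta,\beta'$ in \eqref{special} are independent on $P$, since their sum vanishes on $v$ but not on $v_0$. So, by the stable relations, $u$ acts on $\cE$ as does any word in $U_\beta,U_{\beta'}$ whose product is $u$.

It follows that the group $\hat G_i\subset\cP$ generated by $U_i^\pm$ is generated by the root groups of slope different from $\sigma$. Root groups of different slopes in different factors commute on $\cE$, by the stable relations. Hence $\hat G_i$ commutes with every root group of every other factor. For the same reason, pure factors of different slopes commute. Finally, $L_i$ always commutes with the other factors. So the groups $\cP_I$ of different classes commute.

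\subsection{Mixed factors}

Let $G_i$ be mixed. In this subsection all roots and all groups $U^\pm$ are those of $G_i$. We follow Steinberg's argument \cite{St}; compare \cite{DK,VW}.

Let $\hat N$ be the group of all $m\in\hat G_i$ such that $\bar m$ normalizes $A$ and such that, for every element $u$ of a root group, $mum^{-1}$ acts on $\cE$ as the single letter $\bar mu\bar m^{-1}$.

\begin{lem}\label{weyl}
If $m$ is a word in $U_{\pm\alpha}$ and $\bar m$ normalizes $A$, then $m\in\hat N$.
\end{lem}

\begin{proof}
Let $\sigma$ be the slope of $\alpha$ and $v=v_1-\sigma v_0$. Each letter of $m$ normalizes $N_v$, and lies together with $N_v$ in $N_{v'}$ for some $v'\in P$ near $v$. So conjugation by $m$ has the expected effect on $N_v$, and likewise on $N_{-v}$. It remains to treat the elements \eqref{special}. Since $\bar m$ fixes $v$, it takes such an element to another one of the same form. Write $u$ as a word in $U_\beta,U_{\beta'}$ and conjugate letter by letter.
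\end{proof}

\begin{lem}\label{central}
The kernel $K$ of $\hat G_i\to G_i$ is central in $\cP$. Every element of $L_i$ has a lift in $\hat N$.
\end{lem}

\begin{proof}
Let $1\ne x\in U_\alpha$. By the Bruhat decomposition in rank one, there are $y,y'\in U_{-\alpha}$ such that $y^{-1}xy'^{-1}$ normalizes $A$ and induces the reflection in $\alpha$. By Lemma~\ref{weyl}, $x=ym'y'$ in $\hat G_i$, with $m'\in\hat N$. In particular $\hat G_i$ is generated by $U^+$ and the elements of $\hat N$ that induce simple reflections.

We claim that $\hat G_i=U^+\hat NU^+$. It suffices to show that the right side is stable under left multiplication by any $m\in\hat N$ inducing the reflection in a simple root $\alpha$. We have $U^+=U'U_\alpha$ with $U'$ normalized by $m$. So we need only consider $mxn$ with $1\ne x\in U_\alpha$ and $n\in\hat N$. If $n^{-1}xn\in U^+$, we are done. Otherwise $n^{-1}U_{-\alpha}n\subset U^+$, and
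\[
mxn=(mym^{-1})(mm'n)(n^{-1}y'n)\in U^+\hat NU^+ .
\]

Now let $umu'$ have product $l\in L_i$. Then $l^{-1}\bar m$ lies in $U^+$ and normalizes $A$, so $\bar m=l$. This gives the lift. If $l=1$, then $u'=u^{-1}$ and $m$ commutes with all root groups, so $K$ is central in $\hat G_i$. Each $l\in L_i$ conjugates $\hat G_i$ as its lift does, so it commutes with $K$. The other factors commute with all of $\hat G_i$.
\end{proof}

Thus $K\subset\cC$, and its closure $K'$ is an abelian Lie group. Give $K'\hat G_i$ the compact-open topology. It is a central extension of $G_i$ by $K'$, and words provide a continuous local section. So it is a Lie group, by Theorem~\ref{hilbert}. A central extension of a semisimple Lie algebra splits, and we obtain a continuous homomorphism $\lambda:\tilde G_i\to K'\hat G_i$ that lifts the covering map.

For $u\in U^\pm$ put $\zeta(u)=u^{-1}\lambda(u)\in K'$. Conjugating by a lift in $\hat N$ of $a\in A_i$ gives $\zeta(u)=\zeta(aua^{-1})$. Letting $aua^{-1}\to1$, we get $\zeta(u)=1$. So $\lambda$ extends the actions of $U^\pm$.

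\subsection{Pure factors}

Let $I$ be a class of pure factors, and let $J$ be its complement. Then $\cP=\cP_I\cP_J$, and these two subgroups commute. Since $P$ is admissible, every block has roots of two different slopes, and so has a factor in $J$. Hence \emph{$\Gamma$ projects densely to $G_I$}.

Let $Y=\cP_Ie_0$ and $R=\Aut(Y)$. We will use the following observation several times.
\begin{equation}\label{restrict}
\text{If $\varphi\in\Aut(\cE)$ and $\varphi e_0=qpe_0$ with $q\in\cP_J$, $p\in\cP_I$, then $q^{-1}\varphi|_Y\in R$.}
\end{equation}
Taking $\varphi\in\Gamma$, we see that the image of $R$ in $G_I$ contains the projection of $\Gamma$.

\begin{lem}\label{onto}
The identity component $R^\circ$ maps onto $G_I$.
\end{lem}

\begin{proof}
Its image is a connected Lie subgroup normalized by a dense subgroup, so it is a product of simple factors. Fix $i\in I$. We must show that $R^\circ$ projects nontrivially to $G_i$. Let $G^{(j)}$ be the block of $G_i$, and let $G_{i'}$ be a factor of this block with $i'\in J$. Choose a compact set $D\subset G$, a product over the blocks, whose translates under the product of the block lattices cover $G$. Put $\Omega=\{e:|t(e)|\le1,\ \pi(e)\in D\}$. We first show that the set of returns
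\[
\Lambda=\{\gamma\in\Gamma^{(j)}:\Omega\gamma\cap\cP_J\Omega\ne\varnothing\}
\]
is infinite.

Let $B$ be a compact neighborhood of $1$ in $G_{i'}$. The Haar measure of $B^n$ is at least $ce^{cn}$. Each $g\in B^n$ is the product of a word $q_g$ with at most $Cn$ bounded letters from $U_{i'}^\pm$. Applying Lemma~\ref{long} to each letter gives $1+|t(q_ge_0)|\le e^{\eps n}$. The ball of this radius in $\fa$ is covered by $Ce^{k\eps n}$ unit balls. So there are $a\in A$ and $\Sigma_n\subset B^n$ such that $|t(aq_ge_0)|\le1$ for $g\in\Sigma_n$, and such that the outer measure of $\Sigma_n$ tends to infinity.

For $g\in\Sigma_n$ choose $\gamma_g$ in the product of the block lattices with $aq_ge_0\in\Omega\gamma_g$. We can take its components outside $G^{(j)}$ to be independent of $g$. If $\gamma_g=\gamma_{g'}$, then $g'g^{-1}\in a^{-1}(DD^{-1}\cap G_{i'})a$, a set whose measure is finite and independent of $a$. So the number of distinct $\gamma_g$ tends to infinity. All the points $aq_ge_0$ lie in one $\cP_J$-orbit, and therefore $\gamma_g\gamma_{g'}^{-1}\in\Lambda$. Thus $\Lambda$ is infinite.

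By Lemma~\ref{access}, the points of $\Omega$ have the form $qpe_0$ with $q\in\cP_J$ and $p$ in a bounded set of words in $G_I$. Hence so do the points $e_0\gamma$ with $\gamma\in\Lambda$. By \eqref{restrict} and Proposition~\ref{autlie}, the projection of $\Lambda$ to $G_I$ lies in the image of a compact subset of $R$. This subset meets only finitely many cosets of $R^\circ$. But $\Lambda$ has infinite projection to $G_i$, because $\Gamma^{(j)}\to G_i$ has finite kernel. So $R^\circ$ projects nontrivially to $G_i$.
\end{proof}

\begin{lem}\label{section}
There is a continuous homomorphism $s:\tilde G_I\to R$ that lifts the covering map and satisfies $\psi s(g)\psi^{-1}=s(\bar\psi g\bar\psi^{-1})$ for all $\psi\in R$.
\end{lem}

\begin{proof}
Let $\mathfrak r$ and $\fc$ be the Lie algebras of $R$ and of its vertical subgroup, so that $\mathfrak r/\fc=\fg_I$. The vertical subgroup acts freely and differentiably on the intersection of $Y$ with the fiber of $e_0$. So its orbit map embeds $\fc$ in the tangent space to that fiber at $e_0$.

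Write $b_n=\ell(f^ne_0)=b_n'b_n''\in L_IL_J$. By Lemma~\ref{access}, $b_nf^ne_0=q_np_ne_0\gamma_n$, where $q_n\in\cP_J$ and $p_n\in\cP_I$ are bounded words and $\gamma_n\in\Gamma$. The formula $\psi_n(y)=q_n^{-1}b_n''f^ny\gamma_n^{-1}$ defines an element of $R$, with $\bar\psi_n=\bar p_n^{-1}b_n'$. The map
\[
T_n(y)=p_n^{-1}b_n'\psi_n(y)=(q_np_n)^{-1}b_nf^ny\gamma_n^{-1}
\]
fixes $e_0$, and $T_n(\psi e_0)=(\psi_n\psi\psi_n^{-1})e_0$ for vertical $\psi\in R$. Thus $\Ad(\psi_n)|_\fc$ is a restriction of $D^c_{e_0}T_n$, and
\[
\|\Ad(\psi_n)^{\pm1}|_\fc\|\le C_fe^{\eps n}.
\]
On the other hand, $\|\Ad(\bar\psi_n)|_{\fg_i}\|\ge ce^{cn}$ for each $i\in I$.

The adjoint action induces an $R$-equivariant linear map $\fg_I\to\mathrm{End}(\fc)/\ad(\fc)$ whose kernel is an ideal. By the two growth estimates, it cannot be injective on any $\fg_i$. So it vanishes. This means that $\mathfrak r=\fc+\mathfrak z$, where $\mathfrak z$ is the centralizer of $\fc$ in $\mathfrak r$. Now $\mathfrak z$ is a central extension of $\fg_I$. Hence $[\mathfrak z,\mathfrak z]$ is an $\Ad(R)$-invariant subalgebra that maps isomorphically onto $\fg_I$. Integrating the inverse isomorphism gives $s$.
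\end{proof}

The action $s$ covers right translations. We turn it into an action that covers left translations by setting
\[
\lambda(g)y=s\big(\pi(y)^{-1}g^{-1}\pi(y)\big)y\qquad(g\in\tilde G_I,\ y\in Y).
\]
Direct substitution shows that $\pi(\lambda(g)y)=g\pi(y)$, that $\lambda$ is an action commuting with $R$, and that
\begin{equation}\label{normalize}
p\lambda(g)p^{-1}=\lambda(\bar pg\bar p^{-1})\qquad(p\in\cP_I).
\end{equation}

Extend $\lambda$ to $\cE=\cP_JY$ by $\lambda(g)qy=q\lambda(g)y$. This is well defined, because an element of $\cP_J$ that maps one point of $Y$ into $Y$ restricts to an element of $R$. The extension satisfies \eqref{normalize}. By \eqref{restrict}, it commutes with $f$ and $\Gamma$. It is continuous by Lemma~\ref{access} and the formula
\begin{equation}\label{transport}
\lambda(g)qpe_0=qp\,\lambda(\bar p^{-1}g\bar p)e_0 .
\end{equation}
The next lemma completes the proof of Proposition~\ref{Gaction}.

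\begin{lem}
For $u\in U_I^\pm$, the maps $\lambda(u)$ and $u$ of $\cE$ coincide.
\end{lem}

\begin{proof}
We first show that for $g$ near $1$,
\begin{equation}\label{lamholder}
d(\lambda(g)e,e)\le C_f\,d(g,1)^\theta\qquad(e\in\cE_0).
\end{equation}
Consider the three connected subgroups of $\tilde G_I$ that correspond to $U_I^-$, $L_I$ and $U_I^+$. On each of them, $\rho(p)=s(p)p$ defines a continuous vertical action on $Y$. It is a $C^1$ action on the intersection of $Y$ with the fiber of $e_0$, by Proposition~\ref{autlie}(2) and Theorem~\ref{hilbert}. Write $g=p_1p_2p_3$, with factors in these subgroups of size $O(d(g,1))$. Then
\[
\lambda(g)e_0=s(g)^{-1}e_0=p_1p_2p_3\,\rho(p_3)^{-1}\rho(p_2)^{-1}\rho(p_1)^{-1}e_0 .
\]
Lemma~\ref{action}(3) now gives \eqref{lamholder} at $e_0$. By \eqref{transport} and Lemma~\ref{access}, it holds on all of $\cE_0$, with a smaller $\theta$ that is still independent of $f$.

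Let $u\in U_I^-$ and $e\in\cE$, and put $b_n=\ell(f^ne)$. The points $\lambda(u)e$ and $ue$ lie in one fiber. Their images under $b_nf^n$ are $\lambda(u_n)e'$ and $u_ne'$, where $e'=b_nf^ne\in\cE_0$ and $u_n=b_nub_n^{-1}$ is exponentially small. By \eqref{lamholder} and Lemma~\ref{action}(3), these images are $O(e^{-cn})$ apart. Since $\|D^cf^{-n}\|\le e^{\eps n}$, we get $\lambda(u)e=ue$. For $U_I^+$, use $f^{-1}$.
\end{proof}

\section{Construction of the conjugacy}\label{conjugacy}

We prove the first part of Proposition~\ref{conjprop}. Since $U^\pm$ generate $\tilde G$, we have $\lambda(\tilde G)\subset\cP$. On each fixed compact subset of $\tilde G$, the action $\lambda$ is given by bounded words, so Lemma~\ref{action}(1) applies to it.

Let $\tilde L\subset\tilde G$ be the connected subgroup with Lie algebra $\fl$. For $l\in\tilde L$, the maps $l$ and $\lambda(l)$ conjugate $U^\pm$ in the same way. So
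\[
\nu(l)=l^{-1}\lambda(l)
\]
is vertical and commutes with $\lambda$. It follows that $\nu(l')\nu(l)=\nu(ll')$. For $e\in\cE_0$ and bounded $l$, the element $\ell(\nu(l)e)$ is $\eps$-close to the image of $l$ in $L$. This has two consequences.

First, by a degree argument, every point of the fiber that is $\eps$-close to $e$ equals $\nu(l)e$ with $l$ $\eps$-close to $1$. Since $L$ normalizes $\nu(\tilde L)$, all $\nu$-orbits are open in their fibers. So $\nu$ is transitive on each fiber.

Second, the stabilizer of $e_0$ meets a fixed neighborhood of $1$ trivially. Indeed, a small nontrivial element has a power in a fixed compact annulus around $1$, and that power moves $e_0$.

\begin{lem}\label{closeup}
For every $\gamma\in\tilde\Gamma$ we have $\lambda(\gamma)e_0=e_0\gamma$.
\end{lem}

\begin{proof}
Fix a finite presentation of $\tilde\Gamma$ with a symmetric set of generators. For a generator $\gamma$, the point $\lambda(\gamma)e_0\gamma^{-1}$ lies in the fiber of $e_0$ and is $\eps$-close to $e_0$. So $\lambda(\gamma)e_0=\nu(l_\gamma)e_0\gamma$ with $l_\gamma$ $\eps$-close to $1$. For any product of generators,
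\[
\lambda(\gamma_1\cdots\gamma_n)e_0=\nu(l_{\gamma_1}\cdots l_{\gamma_n})e_0\gamma_1\cdots\gamma_n .
\]
Each relator therefore gives a small element of the stabilizer of $e_0$, which must be trivial. So $\gamma\mapsto l_\gamma$ extends to a homomorphism $\tilde\Gamma\to\tilde L$ close to the trivial one. By Lemma~\ref{lattice}, $H^1(\tilde\Gamma,\fl)=0$ for the trivial action on $\fl$. By Weil's theorem \cite{Weil}, every homomorphism near the trivial one is then conjugate to it, and hence trivial.
\end{proof}

By Lemma~\ref{closeup}, $h(g)=\pr(\lambda(g)e_0)$ defines a map $G\to G$ that commutes with $\Gamma$. It is $\eps$-close to the identity on a fundamental domain, and hence everywhere. It maps $Lg$ into $\phi(Lg)$, by the formula
\begin{equation}\label{hcenter}
h(lg)=\pr\big(\lambda(g)\nu(l)e_0\big).
\end{equation}
Since the stabilizer of $e_0$ is discrete, $h$ is locally injective. So it induces a covering of $X$ homotopic to the identity, that is, a homeomorphism. By construction, it maps the orbits of $U^-$ and $U^+$ onto the stable and unstable leaves.

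For $z\in\cC$, write $ze_0=\nu(l)e_0$. Since $z$ commutes with $\lambda$, formula \eqref{hcenter} gives $zh(g)=h(lg)$. Let $z_*$ be the image of $l$ in $L$. Then $\Delta(z^n,\cdot)-n\log z_*$ is bounded, so $\log z_*=\tau(z)$. The smoothness of $h$ is proved in Appendix~\ref{smooth}.

\section{Sharpness and the counterexample}\label{examples}

Write $G=G'\times G''$, where $G'$ is a block of rank $\kappa$. The group $G''$ is trivial if $\Gamma$ is irreducible. Then $X$ is finitely covered by $X_1\times X_2$, where $X_1=G'/(\Gamma\cap G')$ and $X_2=G''/(\Gamma\cap G'')$. The two components of $v_0$ give commuting vector fields $V_1,V_2$, with flows $\varphi_1,\varphi_2$.

The quotient of $G'$ by the projection of $\Gamma$ contains infinitely many compact orbits of $L\cap G'$ \cite{Mos}. Fix a small $\delta>0$. On this quotient, choose a smooth function $\rho_1$ with values in $[0,\delta]$ that equals $0$ near one compact orbit and $\delta$ near another. If $G''$ is nontrivial, choose $\rho_2$ for $G''$ in the same way. We take both to be $\delta$ times fixed functions, and we lift them to $X$ and to $X_1\times X_2$.

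For a map that is $C^1$-conjugate to an affine map, the exponential growth rate of $\|D_xf^n\|$ does not depend on $x$. Each of the two time-one maps below agrees with $f_0$ near one compact invariant set, and with the translation by $\exp(cv_0)$, $c\ne1$, near another. So neither is $C^1$-conjugate to an affine map. Both tend to $f_0$ in $C^\infty$ as $\delta\to0$.

\subsection{The bounds are attained}

Let $f$ be the time-one map of $(1+\rho_1)V_1+V_2$. It commutes with the flow of $(1+\rho_1)V_1$ and with $A\cap G''$. Together these give a proper action of $\R^{k-\kappa+1}$ on $G$, so $p=k-\kappa+1$. For irreducible $\Gamma$ and split $G$, this realizes the group $\R$ in Theorem~\ref{irred}, while $f_0$ realizes $\R^k$.

To realize $\Z$, choose $v$ near $v_0$ with a multiple in the period lattice of a compact $A$-orbit. The translation by $\exp v$ has a periodic point, which a small perturbation makes hyperbolic. Any flow in $Z$ must fix this point, so it is trivial because $Z$ acts freely on $\cE$.

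\subsection{Proof of Theorem~\ref{counter}}

If a group containing $\R^n$ acts with a rank-$1$ factor, then the action of $\R^n$ has a continuous factor, with more than one point, on which some hyperplane acts equicontinuously. We will exclude all such factors. For $f_0$, use the subgroup $A$. Since $\kappa\ge2$, a hyperplane in $\fa$ contains a vector with nonzero projection to every block. Its flow is mixing \cite{HM}, so it has no nontrivial equicontinuous factor.

Following Vinhage \cite{Vin}, put
\[
W_1=\frac{V_1-\rho_1V_2}{1-\rho_1\rho_2},\qquad W_2=\frac{V_2-\rho_2V_1}{1-\rho_1\rho_2}.
\]
On each orbit $(s,t)\mapsto(\varphi_1^sx_1,\varphi_2^tx_2)$, these fields are dual to the closed forms $ds+\rho_2\,dt$ and $dt+\rho_1\,ds$. So they commute and generate an action $\Theta$ of $\R^2$, with
\begin{equation}\label{timechange}
(\varphi_1^sx_1,\varphi_2^tx_2)=\Theta\Big(s+\int_0^t\rho_2(\varphi_2^\sigma x_2)\,d\sigma,\ t+\int_0^s\rho_1(\varphi_1^\sigma x_1)\,d\sigma\Big)(x_1,x_2).
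\end{equation}
Let $f=\Theta(1,1)$. Let $\Pi$ be a continuous factor map of $\Theta$, lifted to $X_1\times X_2$, and suppose that a line $\R w$ acts equicontinuously on the factor. We must show that $\Pi$ is constant. The argument is symmetric in the two factors, so we may assume that $w=(w_1,w_2)$ with $w_1\ge|w_2|$. Then the $V_1$-component of $w_1W_1+w_2W_2$ is positive.

For $u\in U^\mp\cap G'$ put
\[
T(x_1,u)=\int_0^{\pm\infty}\big(\rho_1(\varphi_1^\sigma ux_1)-\rho_1(\varphi_1^\sigma x_1)\big)\,d\sigma .
\]
Compare \eqref{timechange} at $(x_1,x_2)$ and at $(ux_1,x_2)$, for the same $(s,t)$. It shows that $(x_1,x_2)$ and $\Theta(0,T(x_1,u))(ux_1,x_2)$ are forward or backward asymptotic under $\Theta(\R w)$. By equicontinuity, they have the same image under $\Pi$.

Let $\mathcal T$ be the closed group of all $T$ such that $\Theta(0,T)$ acts trivially on the factor. By accessibility, a closed $su$-path in $X_1$ can be based at any point without changing the sum of $T$ over its legs. So this sum lies in $\mathcal T$.

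Suppose that $\mathcal T$ is discrete. Summing $T$ along paths from a base point then defines a map $\psi:X_1\to\R/\mathcal T$. It is continuous, because a compact set of words reaches all of $X_1$. By Lemma~\ref{lattice} it lifts to a real function, and by continuity in $u$ the lift satisfies $\psi(ux_1)-\psi(x_1)=T(x_1,u)$. Hence the function
\[
x_1\mapsto\int_0^1\rho_1(\varphi_1^\sigma x_1)\,d\sigma+\psi(\varphi_1^1x_1)-\psi(x_1)
\]
is invariant under $U^\pm\cap G'$, and so is constant. But its averages over the two chosen compact orbits are $0$ and $\delta$. This contradiction shows that $\mathcal T=\R$.

So $\Theta(0,\R)$ acts trivially on the factor. Now repeat the argument with $w=(0,1)$ and the two factors exchanged. It shows that $\Theta(\R,0)$ acts trivially as well. Since $\Theta$ has a dense orbit, $\Pi$ is constant. \qed

\appendix

\section{Smoothness of the conjugacy}\label{smooth}

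We finish the proof of Proposition~\ref{conjprop}, assuming that $\dim\fv>k-\kappa+1$. Step 2 is a variant of the normal form argument of Katok--Spatzier \cite{KS}. It does not require us to know in advance that the images of root orbits are smooth.

\textbf{Step 1: the center.} By Theorem~\ref{hilbert}, $\nu$ is a $C^{r+1}$ action on the fiber of $e_0$. Its orbit map has constant rank and is a local homeomorphism, so it is a local diffeomorphism. By \eqref{hcenter} and Lemma~\ref{action}(2), $h$ and $h^{-1}$ are uniformly $C^{r+1}$ along center leaves. The translation by $f_*$ is isometric on $L$-orbits, so $\sup_{n\in\Z}\|Df^n|_{E^c}\|<\infty$. By Theorem~\ref{ph}(2), we can repeat the argument with any $m$ in place of $r+1$. Thus $h$ is uniformly $C^\infty$ along $L$-orbits.

\textbf{Step 2: the root groups.} For $x\in X$, let $\mathcal V_x$ be the space of functions on $U^-$ of the form
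\[
u\mapsto F\big(H_{hx}(h(ux))\big),
\]
where $F$ is a polynomial of weighted degree at most $\max_\alpha|\alpha(v_0)|$. These spaces are finite-dimensional and vary continuously with $x$. By Theorem~\ref{normal}, $\mathcal V_{ux}$ is the right translate of $\mathcal V_x$ by $u$. Also, for $z\in Z$, composition with $u\mapsto z_*uz_*^{-1}$ maps $\mathcal V_{z_*x}$ onto $\mathcal V_x$.

Fix $U_\alpha\subset U^-$. The space $\fv\cap\ker\alpha$ has codimension less than $\kappa$ in $\fa$, so it contains a vector $v$ with nonzero projection to every block. Choose $z_n\in Z$ with $\tau(z_n)-nv$ bounded. Along a subsequence, conjugation by $(z_n)_*$ converges on $U_\alpha$ to an automorphism $B$. This sequence of translations is mixing \cite{HM}. So, by Baire's theorem, there is a point $x$ such that $(z_n)_*x$ accumulates at every $y\in X$. Passing to the limit gives
\[
(\mathcal V_y|_{U_\alpha})\circ B\subset\mathcal V_x|_{U_\alpha}\qquad\text{for every }y .
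\]
Hence the spaces $\mathcal V_y|_{U_\alpha}$ together span a finite-dimensional space $\mathcal V$. It is invariant under right translations. So it consists of matrix coefficients of a continuous finite-dimensional representation of $U_\alpha$, and these are smooth.

The coordinates of $u\mapsto H_{hy}(h(uy))$ on $U_\alpha$ lie in $\mathcal V$ and depend continuously on $y$. Since $\mathcal V$ is finite-dimensional, they do so in the $C^\infty$ topology. Therefore $h$ is uniformly $C^\infty$ along $U_\alpha$-orbits. The same argument applies to $U_\alpha\subset U^+$.

\textbf{Step 3: global smoothness.} Let $\xi_i$ be a basis of $\fg$ consisting of root vectors and vectors in $\fl$. By Steps 1 and 2, $\sum_i\xi_i^{2m}(F\circ h)$ is bounded for every $m$ and every smooth function $F$ on $X$. By elliptic regularity, $h$ is $C^\infty$.

\textbf{Step 4: invertibility of the derivative.} Let $J=|\det Dh|$, which is not identically zero by Sard's theorem. We have $J(f_*x)=j(x)J(x)$, where $j=|\det Df|\circ h$ is smooth and positive. Suppose that $x$ has a dense forward orbit under $f_*$, and let $u\in U^-$. Following $x$ and $ux$ along times at which they approach a point where $J\ne0$, we obtain
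\[
J(ux)=J(x)\prod_{n\ge0}\frac{j(f_*^nx)}{j(f_*^nux)} .
\]
The product converges uniformly in $x$, so the formula holds for all $x$. Thus the zero set of $J$ is invariant under $U^-$, and similarly under $U^+$. It is therefore empty, and $h$ is a $C^\infty$ diffeomorphism. \qed

\end{document}
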